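\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dv}{div}
\let\ge=\geqslant
\let\le=\leqslant

\begin{document}

\title[Higher Spin Klein Orbifolds]{Moduli Spaces of Higher Spin Klein Orbifolds\\ and Marked Klein Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

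\begin{abstract}
We classify the connected components of the space of $m$-spin bundles on hyperbolic Klein surfaces with marked points. The integer $m$ and the topological type are arbitrary, and the marked points may be real or non-real and carry arbitrary weights. Each component is a quotient of $\R^d$ by a discrete group. For surfaces without marked points we remove the hypothesis of positive geometric genus from the classification of Natanzon and Pratoussevitch. We also correct that classification for $m$ divisible by $4$, where two families of spaces stated to be connected have two components. As an application we determine the components of the space of real forms of all hyperbolic Gorenstein quasi-homogeneous surface singularities.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$m$-spin bundle} on a compact Riemann surface $P$ is an $m$-th root of its canonical bundle $K$. More generally, one marks finitely many points $p$, gives them integer weights $w(p)$ and takes $m$-th roots of $K(-D)$, where $D=\sum w(p)\,p$. Higher spin bundles on Riemann orbifolds are a special case. In the complex setting the components of the resulting moduli spaces are known \cite{Jar,NP09,NP13,GG}. They are distinguished by an Arf invariant in genus $g\ge2$ and by a divisor of $m$ in genus one.

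\medskip
A \emph{Klein surface}, or real algebraic curve, is a pair $(P,\tau)$ in which $\tau$ is an anti-holomorphic involution of $P$. The circles of fixed points of $\tau$ are the \emph{ovals}. The topological type of the pair is $(g,k,\ve)$, where $k$ counts the ovals, $\ve=1$ if they separate $P$, and $\ve=0$ if they do not. An $m$-spin bundle on $(P,\tau)$ is required to carry an anti-holomorphic involution covering $\tau$.

\medskip
Natanzon classified these bundles for $m=2$, see \cite{Nbook}. Natanzon and Pratoussevitch counted them for all $m$ in \cite{NP16}. In \cite{NP17} they described the components of the moduli space under two hypotheses: there are no marked points, and the geometric genus is positive, that is, $k\le g-1$ for $\ve=1$ and $k\le g-2$ for $\ve=0$. They pointed out that an extension to orbifolds would classify the real forms of hyperbolic Gorenstein quasi-homogeneous surface singularities. Riley \cite{Ril} treated orbifolds without real cone points. Weighted real marked points also occur in open $r$-spin theory \cite{BCT}.

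\medskip
In this paper we solve the problem for all hyperbolic marked Klein surfaces and all weights, and hence for all compact hyperbolic Klein orbifolds.

\medskip
We first state the answer when there are no marked points and $g\ge2$ (Theorem~\ref{thm-unmarked}). It holds for every type $(g,k,\ve)$, including $M$-curves. For odd $m$ the space is connected if $g\equiv1\pmod m$ and empty otherwise. For even $m$ let $k_0$ and $k_1$ be the numbers of ovals over which the real part of the bundle is trivial and non-trivial respectively. The only constraint on them is $k_1m/2\equiv1-g\pmod m$. If $\ve=0$, these numbers and the Arf invariant determine a component. If $\ve=1$, the bundle divides the ovals into at most two similarity classes, which refines $k_i$ to $k_i^0+k_i^1$. The bundles with given $k_i^j$ form one component, except that they form two in the following cases:
\begin{enumerate}[(a)]
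\item $m\equiv2\pmod4$, $k_0=0$ and $k<g+1$;
\item $m\equiv0\pmod4$, $k=2$ and the two ovals are not similar;
\item $m\equiv0\pmod4$, $k=4$ and all four numbers $k_i^j$ equal $1$.
\end{enumerate}
Case (a) appears in \cite{NP17}. Cases (b) and (c) are counterexamples to Theorem~4.3 of \cite{NP17}. The smallest one has $g=3$ and $m=4$.

\medskip
With marked points the answer depends on the number $h$ of handles or the number $c$ of crosscaps of $P/\langle\tau\rangle$. We find a complete system of invariants (Definitions~\ref{def-framed} and~\ref{def-type}). Besides data attached to the individual ovals and marked points, it consists of
\begin{enumerate}[$\bullet$]
\item a parity for $c\ge1$ and, for certain weights, an invariant $A\in\Z/4\Z$ for $c\le2$;
\item a divisor of $m$ for $h=1$;
\item a residue defined up to sign for $c=2$;
\item one residue for each pair of ovals or crosscaps for $h=0$, $c\le1$.
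\end{enumerate}
These quantities are taken modulo four explicit moves, which record the choices made in listing the ovals and marked points. Our main result, Theorem~\ref{thm-main}, says that they classify the components and that every component is a quotient of a Euclidean space by a discrete group.

\medskip
Like \cite{NP16,NP17}, we encode a bundle by its real Arf function and evaluate this function on bridges. We treat Arf functions as winding numbers, following \cite{Joh,HJ}. For $c=0$ the invariant $A$ is adapted from the generalised Arf invariant of Randal-Williams \cite{RW}. Kawazumi \cite{Kaw} combined the latter with the divisor invariant in genus one. The moduli $N_{ij}$ below are analogous to those found by Boissy \cite{Boi} for meromorphic differentials with marked separatrices on the sphere. The main step of our proof is Lemma~\ref{lem-lattice}, which treats marked points, ovals, handles and crosscaps on the same footing.

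\medskip
Section~\ref{sec-spin} relates bundles to Arf functions. Section~\ref{sec-types} contains the topological classification of these functions. Section~\ref{sec-moduli} deals with moduli spaces and section~\ref{sec-sing} with orbifolds and singularities.

\section{Higher Spin Structures on Marked Klein Surfaces}\label{sec-spin}

Fix $m\ge1$ and a set of labels, each with an integer weight.

\begin{mydef}
A \emph{marked Klein surface} $(P,\tau,\Si)$ is a compact connected Klein surface with a finite $\tau$-invariant set $\Si$ of labelled points, such that $p$ and $\tau p$ have the same label. It is \emph{hyperbolic} if $2g-2+|\Si|>0$. Let $w(p)$ be the weight of the label of $p$, put $w=0$ off $\Si$, and let $D=\sum w(p)\,p$. An \emph{$m$-spin bundle} is a holomorphic line bundle $L$ with $L^{\otimes m}\cong K(-D)$ and with a real structure, that is, an anti-holomorphic fibrewise antilinear involution covering $\tau$.
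\end{mydef}

Labels may repeat, so both ordered and unordered marked points are covered. Two real structures on one line bundle differ by a constant of modulus one. Hence every isomorphism between line bundles with real structures has a multiple which is real.

A \emph{topological equivalence} of marked Klein surfaces is an orientation-preserving diffeomorphism which respects the involutions and the labelled points. Up to isotopy this is the same as a label-preserving diffeomorphism of the quotient surfaces $X=P/\langle\tau\rangle$.

Let $v$ be a continuous $\tau$-invariant vector field, defined and non-zero outside a finite invariant set $Z\supset\Si$. Its \emph{order} at a point of $Z$ is minus its index. We call $v$ \emph{admissible} if its order at each $p\in Z$ is congruent to $w(p)$ modulo $m$. Such a field is tangent to the ovals and descends to $X$.

\begin{mydef}
For an admissible field $v$ and an immersed closed curve $\ga$ in $P\setminus Z$, let $\si(\ga)\in\Z/m\Z$ be the number of turns made by the tangent of $\ga$ relative to $v$. It depends only on the regular homotopy class of $\ga$ in $P\setminus\Si$. The functions $\si$ obtained in this way are the \emph{real $m$-Arf functions}.
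\end{mydef}

We use the following standard properties of winding numbers \cite{Joh,HJ}. Here $T_\ga$ denotes the Dehn twist about $\ga$.
\begin{enumerate}
\item[(W1)] $\si(\tau\ga)=\si(\ga^{-1})=-\si(\ga)$.
\item[(W2)] The values of $\si$ on the oriented boundary curves of a compact subsurface $F$ add up to $\chi(F)+\sum_{p\in F}w(p)$.
\item[(W3)] $\si(T_\ga d)=\si(d)+\langle d,\ga\rangle\,\si(\ga)$.
\item[(W4)] The difference of two real $m$-Arf functions is a class in $H^1(P;\Z/m\Z)$.
\item[(W5)] For even $m$ there is a quadratic refinement $Q$ of the intersection form on $H_1(P\setminus\Si;\Z/2\Z)$ with $Q(\ga)\equiv\si(\ga)+1$ for all simple closed curves $\ga$.
\end{enumerate}

\begin{prop}\label{prop-corresp}
The isomorphism classes of $m$-spin bundles on $(P,\tau,\Si)$ are in natural bijection with the real $m$-Arf functions.
\end{prop}

\begin{proof}
Choose a real isomorphism $L^{\otimes m}\cong K(-D)$ and a non-zero real meromorphic section $s$ of $L$. Then $\omega=s^m$ is a real meromorphic form with divisor $D+m\dv s$, so the field defined by $\omega(v)=1$ is admissible. Other choices multiply $\omega$ by the $m$-th power of a meromorphic function and do not change $\si$.

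If $L$ and $L'$ give the same function, then all winding numbers of $\omega/\omega'$ are divisible by $m$. So $\omega/\omega'=f^m$ with $f$ meromorphic. Hence $\dv s-\dv s'=\dv f$ and $L\cong L'$.

Conversely, let $v$ be admissible and let $\eta$ be the continuous $(1,0)$-form with $\eta(v)=1$. Consider the non-vanishing continuous local functions $u$ on $P\setminus Z$ for which $u^m\eta$ is holomorphic. Their ratios are holomorphic, so they are the local generators of a holomorphic line bundle $L$. If $z$ is a coordinate centred at $p\in Z$, admissibility gives a solution of $u^m\eta=z^{w(p)}dz$ on a punctured disc. We extend $L$ over $p$ by taking this $u$ as a generator. Then $u^{\otimes m}\mapsto u^m\eta$ is an isomorphism $L^{\otimes m}\to K(-D)$, and $u\mapsto\overline{u\circ\tau}$ is a real structure. A section $s$ of $L$ yields the field $s^{-m}v$, which has the same Arf function as $v$.
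\end{proof}

\section{Topological Types of Higher Arf Functions on Marked Klein Surfaces}\label{sec-types}

\subsection{Charts and Coordinates}

The ovals and the interior marked points of $X$ are called \emph{holes}. Let $n$ be their number. Capping the ovals with discs gives a closed surface $\hat X$. It is a sphere with $h\ge0$ handles, in which case we put $c=0$, or with $c\ge1$ crosscaps, in which case we put $h=0$. Thus $g=2h+c+k-1$.

Take $n+h+c$ disjoint equal round discs in $\CC\cup\{\infty\}$, centred on the real axis and numbered from left to right. We call them \emph{sites}. Let $C_i$ be their boundaries, oriented anticlockwise. For $i\le n$ either remove the open disc or mark its centre. For $i>n$ and $c=0$ replace the disc by a one-holed torus containing curves $a_i,b_i$ which cross once. For $i>n$ and $c\ge1$ remove the open disc and identify antipodal points of $C_i$, which produces a one-sided curve $\mu_i$. Join a point $o$ high above the sites to the top point of each $C_i$ by a \emph{tail}. The tails run above the sites, meet only at $o$, and start and end heading south.

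\begin{mydef}
A \emph{chart} is an identification of $X$ with such a model, matching the holes with the first $n$ sites, in which no top point is marked.
\end{mydef}

Let $B\ne\varnothing$ be the set of sites which are ovals or crosscaps. Cutting $X$ along the $\mu_i$ gives an oriented surface $Y$ bounded by the $C_i$ with $i\in B$. It has a unique orientation-preserving lift to $P$, and $P=Y\cup\tau Y$. Put
$$V=(\Z/m\Z)^B/\langle(1,\dots,1)\rangle.$$
Let $e_i\in V$ be the class of the $i$-th basis vector for $i\in B$, and put $e_i=0$ for $i\notin B$.

Let $\si$ be a real $m$-Arf function. Put $\al_i=\si(a_i)$ and $\be_i=\si(b_i)$. The \emph{charge} of a site is $q_i=\si(C_i)-1$, where $C_i$ is pushed slightly outwards. By (W1) and (W2), a marked point $p$ has charge $w(p)$, a handle has charge $-2$, and
\begin{equation}\label{eq-charges}
2(q_i+1)=\sum_{p\in C_i}w(p)\quad\text{for each oval }i,\qquad \sum_{\text{all sites}}q_i=-2
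\end{equation}
in $\Z/m\Z$. Also by (W2), moving a simple closed curve across the site $i$ changes its value by $\pm q_i$. We write $q_I=\sum_{i\in I}q_i$.

Represent $\si$ by a field $v$ with no singular points on the tails or on the $\mu_i$. \emph{All angles will be measured in units of $\pi$.} On a crosscap circle let $\varphi$ be a continuous branch of the angle from $v$ to the tangent. The values of $\varphi$ at antipodal points add up to a constant even integer. The linear homotopy from $\varphi$ to half of this constant respects the identification. So we may assume that $v$ is tangent to each $\mu_i$. In particular a crosscap has charge $-1$.

Let $\theta$ be a branch of the angle from $v$ to the eastward direction which is continuous on the union of the tails. On going anticlockwise round the site $i$ it increases by $2q_i$. For $i\in B$ the value $x_i$ of $\theta$ at the top of $C_i$ is an integer. Up to a constant independent of $i$, it is the variation along the $i$-th tail of the angle from $v$ to the tangent of the tail. We use this description when we change charts.

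For $i<j$ in $B$ let $\ell$ be the arc above the sites from the top of $C_i$ to the top of $C_j$, perpendicular to both. The \emph{bridge} $d_{ij}\subset P$ consists of $\ell$, of $(\tau\ell)^{-1}$, and of half of $C_i$ or $C_j$ whenever that site is a crosscap. Along each of $\ell$ and $(\tau\ell)^{-1}$ the angle from $v$ to the tangent varies by $x_j-x_i-1$. A half circle contributes nothing, and the corners at its two ends cancel. Hence
\begin{equation}\label{eq-bridge}
\si(d_{ij})=x_j-x_i-1.
\end{equation}
So the class $x\in V$ of $(x_i)$ depends only on $\si$ and the chart. We call $(q,\al,\be,x)$ the \emph{coordinates} of $\si$.

\begin{prop}\label{prop-coord}
In a given chart a real $m$-Arf function is determined by its coordinates. The charges of the ovals can be any solution of \eqref{eq-charges}, and $\al$, $\be$, $x$ can be arbitrary.
\end{prop}

\begin{proof}
The group $H_1(P;\Z)$ is generated by the curves $a_i,b_i,\tau a_i,\tau b_i,C_i$ and the bridges. So the first claim follows from (W1), (W4) and \eqref{eq-bridge}.

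For the second claim, lift the coordinates to integers. Define $v$ near the interior marked points with the orders $w(p)$, and near $\partial Y$ so that it is tangent to $\partial Y$. On the oval $i$ use singular points of orders $w(p)$ and one more, of order divisible by $m$, which brings the total to the even integer $2(q_i+1)$. Choose the direction at each top point according to the parity of $x_i$. Extend $v$ along the tails, the curves $a_i,b_i$ and arcs joining these curves to their tails, with the prescribed turning. The rest of $Y$ is a disc, over which $v$ extends with one singular point. Its order is divisible by $m$ by the Poincar\'e--Hopf theorem and \eqref{eq-charges}.
\end{proof}

\subsection{Changes of Charts}

\begin{mydef}
A \emph{frame} consists of an ordering of the holes, an orientation of $X$ near each hole, and a component of $C\setminus\Si$ for each oval $C$. If $c=0$, the local orientations must come from one orientation of $X$. The \emph{signature} of a frame consists of $h$, $c$ and the ordered list of the holes. In this list a marked point is recorded by its label. An oval is recorded by the word of labels read anticlockwise from the chosen component.
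\end{mydef}

A chart determines a frame, the chosen components being those which contain the top points. By the classification of surfaces every frame comes from a chart. Two charts with the same frame differ, up to isotopy, by a \emph{pure} diffeomorphism, meaning one which is the identity near the holes.

Leading the tail of the site $i+1$ round the left of and below the site $i$ gives a new chart in which these two sites are interchanged. We call this a \emph{half twist}. The total turning of the tail in the plane does not change, so the effect is
\begin{equation}\label{eq-half}
(x_i,x_{i+1})\mapsto(x_{i+1}+2q_i,\;x_i).
\end{equation}
Here and below, entries belonging to sites outside $B$ are to be omitted. For $c\ge2$ let $U$ be the half twist of the first two crosscaps. It is the product of a crosscap slide and a Dehn twist. We need the following known result, see \cite{FM} for $c=0$, \cite{Lic} for $n=0$, and \cite[Theorem~3.1 and Proposition~3.2]{KO} for the other cases.

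\begin{thm}\label{thm-gen}
The group of isotopy classes of pure diffeomorphisms is generated by Dehn twists about two-sided simple closed curves together with, if $c\ge2$, the class of $U$.
\end{thm}

Define $\rho:H_1(X;\Z)\to V$ by $\rho(C_i)=2e_i$, $\rho(\mu_i)=e_i$ and $\rho(a_i)=\rho(b_i)=0$. A two-sided simple closed curve $\ga\subset X$ which avoids the holes has two lifts $\tilde\ga$ and $\tau\tilde\ga$ to $P$. We write $\si(\ga)=\si(\tilde\ga)$, which is defined up to sign.

\begin{lem}\label{lem-twist}
The Dehn twist about $\ga$ preserves the charges and adds $\pm\si(\ga)\rho(\ga)$ to $x$.
\end{lem}

\begin{proof}
The twist lifts to $T_{\tilde\ga}T_{\tau\tilde\ga}^{-1}$. By (W1) and (W3) it changes $\si(d)$ by $\pm\si(\ga)\langle d,\tilde\ga+\tau\tilde\ga\rangle$. The class $\tilde\ga+\tau\tilde\ga$ is the transfer of $\ga$. The transfer sends an oval $C_i$ to $2C_i$, a curve $\mu_i$ to $C_i$, and $a_i,b_i$ to cycles disjoint from the bridges and from the circles $C_j$. The bridge $d_{ij}$ enters $Y$ through $C_i$ and leaves it through $C_j$. Now apply \eqref{eq-bridge}.
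\end{proof}

For $n<j<n+c$ let $\ga_j$ be the two-sided curve formed by the arcs joining the tops and the bottoms of $C_j$ and $C_{j+1}$. One of its lifts is isotopic to a bridge $d_{j,j+1}$, so
\begin{equation}\label{eq-gamma}
\si(\ga_j)=\pm(x_{j+1}-x_j-1),\qquad\rho(\ga_j)=\pm(e_j+e_{j+1}).
\end{equation}

\begin{lem}\label{lem-moves}
Any two frames are related by the following moves and their inverses. Each move is realised by a change of chart with the stated effect. The charges travel with their holes, and the other coordinates do not change.
\begin{enumerate}
\item[(M1)] The first letter of the word of the oval $i$, of weight $w$, is moved to the end, and $x_i\mapsto x_i+w$.
\item[(M2)] The holes $i$ and $i+1$ are interchanged, and $x$ changes by \eqref{eq-half}.
\item[(M3)] For $c=0$: the orientation, all words and the order of the holes are reversed. Each $x_i$ travels with its oval and changes sign, and $\al\mapsto-\al$.
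\item[(M4)] For $c\ge1$: the orientation at the hole $n$ and its word are reversed, and
$$(x_n,x_{n+1})\mapsto(2x_{n+1}-x_n-1,\;x_{n+1}-q_n).$$
\end{enumerate}
\end{lem}

\begin{proof}
The first claim is clear from the definition of a frame. For (M1), drag the end of the tail anticlockwise past the marked point. It makes half a turn round a singular point of order $w$ modulo $m$. The move (M2) is a half twist. For (M3), reflect the model in a vertical line, reversing each $a_i$ and preserving each $b_i$. This replaces $\theta$ by $1-\theta$. Then return the handles to their places by passing them below the holes, which leaves the tails of the holes unchanged.

For (M4) put $z=x_{n+1}$ and $q=q_n$. Continued along the left half of $C_{n+1}$, the function $\theta$ equals $z-\frac12$ at the leftmost point and $z-1$ at the bottom.

The new tail of the hole follows the old tail of the crosscap, crosses $\mu_{n+1}$ and reappears at the bottom of $C_{n+1}$ heading south. It then turns west, runs north between the two sites and lands on the top of $C_n$. Along this second part the total turning in the plane is zero, and $\theta$ goes from $z-1$ to $x_n$. The orientation carried along the tail is now opposite to that of the plane. So the new coordinate of the hole is $z-(x_n-z+1)$.

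The new one-sided curve leaves the leftmost point of $C_{n+1}$ heading west. It passes above the site $n$ and the second part of the new tail, then to the left of them, then below them and below $C_{n+1}$. It enters the rightmost point of $C_{n+1}$ heading west, and it is disjoint from the new tail. Its tangent makes one full anticlockwise turn, while $\theta$ increases by $2q-1$. Thus the angle $\varphi$ from $v$ to its reversed tangent goes from $z-\frac12$ to $z+2q+\frac12$. Making $v$ tangent to the curve replaces $\varphi$ by the mean $z+q$ of these two values. This is the coordinate of the new crosscap for the tail which comes directly from $o$ to a point above the site $n$.

In this chart the crosscap precedes the hole. The inverse of \eqref{eq-half} restores the order and replaces $z+q$ by $z-q$.
\end{proof}

\subsection{Topological Invariants}

Fix the charges. For $i<j$ in $B$ put
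$$N_{ij}=\gcd\bigl(m,\;2(q_i+1),\;2(q_j+1),\;2q_l\text{ for all sites }l\ne i,j\bigr).$$
For even $m$ we call a site \emph{odd} if its charge is odd. By \eqref{eq-charges} the number of odd sites is even. We call the charges \emph{special} in each of the following two cases:
\begin{enumerate}[$\bullet$]
\item $m\equiv0\pmod4$ and all odd sites $i_1<\dots<i_{2r}$ belong to $B$;
\item $m\equiv2\pmod4$ and no hole is odd.
\end{enumerate}
In the first case define $\la:V\to\Z/4\Z$ by
$$\la(x)=x_{i_1}-x_{i_2}+\dots+x_{i_{2r-1}}-x_{i_{2r}},\qquad\text{so that}\qquad\la(2u)=2\sum_{i\in B}q_iu_i.$$
In all other cases put $\la=0$. For $c=2$ put
$$t=x_{n+2}-x_{n+1}-1,\qquad N=N_{n+1,n+2}=\gcd(m,2q_1,\dots,2q_n).$$
For even $m$, $c\le2$ and $k\ge1$ let $i_0$ be the first oval and define $\Delta\in\Z/2\Z$ by
$$\Delta=\begin{cases}\sum_i(\al_i+1)(\be_i+1)&\text{if }c=0,\\ 0&\text{if }c=1,\\ (t+1)(x_{n+1}-x_{i_0})&\text{if }c=2.\end{cases}$$

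\begin{mydef}\label{def-framed}
The \emph{framed type} of $\si$ in a chart consists of the signature, the charges and the following data.
\begin{enumerate}
\item[(I1)] If $m$ is even: the parities of $x_i$ for the ovals $i$ and the parity of the sum $\zeta$ of $x_i$ over the crosscaps. This vector is taken up to adding $(1,\dots,1;c)$.
\item[(I2)] If the charges are special, $c\le2$ and $k\ge1$: the element $A=\la(x)+2\Delta$ of $\Z/4\Z$.
\item[(I3)] If $h=0$ and $c\le1$: the residues of $x_j-x_i$ modulo $N_{ij}$ for all $i<j$ in $B$.
\item[(I4)] If $h=1$: the divisor $\gcd(m,\al_{n+1},\be_{n+1},q_1,\dots,q_n)$ of $m$.
\item[(I5)] If $c=2$: the residue of $t$ modulo $N$. Here $(t,A)$ is identified with $(-t,A+2)$ if $4\mid m$, and with $(-t,A+2t+2)$ otherwise. If $A$ is not defined, $t$ is identified with $-t$.
\end{enumerate}
\end{mydef}

For a set $I$ of sites consider a curve in the planar part of the model which encloses exactly these sites. By Lemma~\ref{lem-twist} the twist about it adds $\pm2(1+q_I)\sum_{i\in I}e_i$ to $x$, and it preserves the other coordinates. We have
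$$(1+q_I)\sum_{i\in I}e_i=\sum_{i\in I}(q_i+1)e_i+\sum_{i,j\in I,\;i<j}(q_je_i+q_ie_j).$$
Hence the products of these twists realise exactly the translations by the subgroup
$$\Lambda=\bigl\langle\,2(q_i+1)e_i,\;\;2(q_je_i+q_ie_j)\ (i\ne j)\,\bigr\rangle\subset V,$$
where $i$ and $j$ run over all sites.

\begin{lem}\label{lem-lattice}
An element $y\in V$ lies in $\Lambda$ if and only if $\la(y)=0$ and $y_i\equiv y_j\pmod{N_{ij}}$ for all $i<j$ in $B$.
\end{lem}

\begin{proof}
The generators of $\Lambda$ satisfy these conditions. For the converse we may assume, by the Chinese remainder theorem, that $m$ is a power of a prime. If $m$ is even, so are all $N_{ij}$. Hence $y=2u$ for some $u\in V$ in every case, and we may assume $m\ne2$.

Let $f_i$ be the class of $2e_i$ in $V/\Lambda$. Then
$$(q_i+1)f_i=0,\qquad q_jf_i+q_if_j=0\quad(i\ne j),\qquad\textstyle\sum f_i=0,$$
and we must show that $\sum u_if_i=0$. Let $J$ be the set of sites whose charge is a unit. For $i\notin J$ the element $q_i+1$ is a unit, so $f_i=0$. For distinct $i,j\in J$ we have $f_i/q_i=-f_j/q_j$. So all $f_i$ vanish if $J\not\subset B$ or $|J|\le1$. Assume from now on that $J\subset B$.

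Suppose $J=\{i,j\}$. Then $f_j=-f_i$, and $f_i$ is annihilated by $q_i+1$, by $q_j+1$ and by all $q_l$ with $l\ne i,j$. Therefore $N_{ij}e_i\in\Lambda$, and $y\equiv(y_i-y_j)e_i\equiv0$ modulo $\Lambda$.

Suppose $|J|\ge3$. Then all $f_i/q_i$ with $i\in J$ equal one element $f$, and $2f=0$. For odd $m$ this gives $f=0$. For $4\mid m$ the class of $y$ is $(\sum_{i\in J}u_i)f$, and $\la(y)=0$ says that this coefficient is even.
\end{proof}

\begin{prop}\label{prop-inv}
The framed type depends only on $\si$ and the frame.
\end{prop}

\begin{proof}
We check the generators of Theorem~\ref{thm-gen}. The half twist $U$ replaces $(x_{n+1},x_{n+2})$ by $(x_{n+2}-2,x_{n+1})$ and preserves (I1). For $c=2$ it sends $t$ to $-t$. When $A$ is defined, it changes $2\Delta$ by $2(t+1)$ and, if $4\mid m$, it changes $\la(x)$ by $2t$. This is the identification in (I5).

Now consider the twist about $\ga$. It adds $y=s\rho(\ga)$ to $x$, where $s=\pm\si(\ga)$. The coefficients of $\rho(\ga)$ at the ovals are even. The sum of its coefficients at the crosscaps is even because $\ga$ is two-sided. So (I1) is preserved, which settles the case $c\ge3$.

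\smallskip
\emph{Case $c=0$.} If $h=0$, then $y\in\Lambda$ and Lemma~\ref{lem-lattice} applies. Let $h\ge1$ and suppose that $A$ is defined. If $s$ is even, neither $\la(x)$ nor $\Delta$ changes. If $s$ is odd, write the homology class of $\ga$ as $u+\sum_{i\le n}l_iC_i$, with $u$ in the span of the $a_i,b_i$. Since $Q(\ga)=0$ and $Q(C_i)\equiv q_i$, we have $Q(u)\equiv\sum l_iq_i$. The twist replaces $Q$ by $Q+\langle\cdot,u\rangle$ on this span, so its Arf invariant $\Delta$ changes by $Q(u)$. As $\la(y)=2\sum l_iq_i$, the element $A$ is preserved.

Let $h=1$ and let $d$ be the divisor in (I4). A separating curve does not affect $\al,\be$. A non-separating curve is isotopic in the torus $\hat X$ to an image of $a_{n+1}$ under twists about $a_{n+1}$ and $b_{n+1}$. Its value is divisible by $d$, by (W3) and because crossing the hole $i$ changes a value by $\pm q_i$. So $d$ divides the new divisor, and by symmetry the two are equal.

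\smallskip
\emph{Case $c\in\{1,2\}$.} A two-sided simple closed curve in the projective plane bounds a disc. In the Klein bottle it bounds a disc, bounds a M\"obius band, or is isotopic to $\ga_{n+1}$, see \cite{Lic}. Suppose first that $\ga$ bounds a disc or a M\"obius band in $\hat X$, and let $I$ be the set of holes inside. Then, respectively,
$$y=\pm2(1+q_I)\sum_{i\in I}\pm e_i\qquad\text{or}\qquad y=\pm2q_I\Bigl(\rho(\mu)+\sum_{i\in I}\pm e_i\Bigr),$$
where $\mu$ is a one-sided curve. In both cases $y\in2V$ and $\la(y)=2q_I(1+q_I)=0$. So $A$ is preserved. For $c=2$ the value $t$ changes by a multiple of $2q_I$. For $c=1$ and two ovals $i,j$ we have $N_{ij}\mid2$. For $c=1$ and an oval $i$, the difference $y_i-y_{n+1}$ is $0$ if $i\notin I$ and $\pm2(1+q_I)$ if $i\in I$. It is therefore divisible by $N_{i,n+1}$.

Finally let $c=2$ and let $\ga$ be isotopic to $\ga_{n+1}$ in $\hat X$. Counting the crossings of holes during the isotopy and using \eqref{eq-gamma}, we find integers $l_i$ with
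$$\rho(\ga)=\pm(e_{n+1}+e_{n+2})+2\sum_{i\le n} l_ie_i$$
and, for even $m$, with $s\equiv t+\sum l_iq_i\pmod2$. So $t$ does not change. If $A$ is defined, then $\la(y)=2s(s+t)$ and $\Delta$ changes by $(t+1)s$. Hence $A$ changes by $2s(s+1)=0$.
\end{proof}

\subsection{Completeness of the Invariants}

\begin{prop}\label{prop-complete}
Two real $m$-Arf functions on framed marked Klein surfaces are related by a frame-preserving topological equivalence if and only if they have the same framed type.
\end{prop}

\begin{proof}
Necessity follows from Proposition~\ref{prop-inv}. Conversely, let $(q,\al,\be,x)$ and $(q,\al',\be',x')$ be coordinates with the same framed type. The signatures agree, so we may use one model for both surfaces. By Proposition~\ref{prop-coord} it is enough to make the coordinates equal by pure changes of the two charts. Such changes preserve the framed type. Since all translations by $\Lambda$ are realised, it is enough to arrange that $(\al,\be)=(\al',\be')$ and that $y=x-x'$ satisfies the conditions of Lemma~\ref{lem-lattice}.

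\smallskip
\emph{Case $h=0$, $c\le1$.} The conditions are exactly (I2) and (I3).

\smallskip
\emph{Case $h\ge1$.} The twists about $a_i$ and $b_i$ act on $(\al_i,\be_i)$ through $\mathrm{SL}_2(\Z)$. Move $a_i$ across another site $j$, twist about the resulting curve, and compose with the inverse twist about $a_i$. This changes $\be_i$ by $\pm q_j$ and leaves the rest of $(\al,\be)$ unchanged. The same can be done for $\al_i$. So $(\al,\be)$ matters only modulo $d$, where $d=\gcd(m,q_1,\dots,q_n)$ for $h=1$ and $d=\gcd(m,2,q_1,\dots,q_n)$ for $h\ge2$.

For $h=1$ we use (I4) and the transitivity of $\mathrm{SL}_2(\Z)$ on the elements of a given order in $(\Z/d\Z)^2$. For $h\ge2$ and $d=2$ there are no odd sites, so $A=2\Delta$. Quadratic forms with the same Arf invariant are related by a symplectic transformation, and this is induced by a diffeomorphism supported in a subsurface containing only the handles \cite{FM}. In all cases we can therefore arrange $(\al,\be)=(\al',\be')$.

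Now $y\in2V$ by (I1), and $\la(y)=0$ by (I2). A handle has charge $-2$, so each $N_{ij}$ divides $4$. If $N_{ij}=4$, then $i$ and $j$ are the only odd sites, and $y_i-y_j\equiv\la(y)=0\pmod4$.

\smallskip
\emph{Case $c\ge3$.} Every $N_{ij}$ divides $2$, so we may assume that $m$ is even. We can change the parities of the coordinates of two adjacent crosscaps $j,j+1$ and of no other site. If the two parities differ, the half twist does this. If they agree, the twist about $\ga_j$ does it, by \eqref{eq-gamma}. Using the second and third crosscaps we first arrange $x'_{n+1}\equiv x'_{n+2}\pmod2$. By (I1) we can then change $x$ so that $y\in2V$. If $\la(y)\ne0$, then $\la(y)=2$ and we apply $U$ to $x$. This adds $2(u_1e_{n+1}+u_2e_{n+2})$ with $u_1+u_2=-1$. Afterwards $y\in2V$ and $\la(y)=0$.

\smallskip
\emph{Case $c=2$.} After applying $U$ if necessary, we have $t\equiv t'\pmod N$, and $A=A'$ when these are defined. All $N_{ij}$ other than $N$ divide $2$, so we may again assume that $m$ is even. By (I1), either $y$ or $y+e_{n+1}+e_{n+2}$ lies in $2V$.

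If no hole is odd, then $\la(y)=0$: either $\la=0$, or $4\mid N$ and $\la(y)=t'-t$. This settles the case $k=0$, where $e_{n+1}+e_{n+2}=0$ and where an odd hole forces $\la=0$. Let $k\ge1$.

If $t$ is even and no hole is odd, then $A$ is defined. Since $\la(y)=0$, we get $\Delta=\Delta'$. This says that $y_{n+1}\equiv y_{i_0}\pmod2$, so $y\in2V$.

Otherwise $\si$ is odd on $\ga_{n+1}$ or on a curve obtained by moving $\ga_{n+1}$ across an odd hole. The twist about this curve preserves $t$ and $A$, as shown in the proof of Proposition~\ref{prop-inv}, and it changes the parities of both crosscaps. So we can arrange $y\in2V$. Then $\Delta=\Delta'$, and hence $\la(y)=0$.
\end{proof}

By Proposition~\ref{prop-complete} the moves (M1)--(M4) act on framed types. Their action can be computed from the formulae of Lemma~\ref{lem-moves} on any coordinates of the given framed type.

\begin{mydef}\label{def-type}
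The \emph{topological type} of a real $m$-Arf function is its framed type modulo the moves (M1)--(M4).
\end{mydef}

Lemma~\ref{lem-moves} and Proposition~\ref{prop-complete} now give the classification.

\begin{thm}\label{thm-topeq}
Two real $m$-Arf functions on marked Klein surfaces are topologically equivalent if and only if they have the same topological type.
\end{thm}

\section{Moduli Spaces}\label{sec-moduli}

Fix a hyperbolic marked Klein surface $(P,\tau,\Si)$. Let $\mathcal T$ be its Teichm\"uller space and $\Mod$ the group of isotopy classes of its topological self-equivalences. It is known that $\mathcal T$ is homeomorphic to $\R^{3g-3+|\Si|}$, that $\Mod$ acts properly discontinuously, and that $\mathcal T/\Mod$ is the moduli space of marked Klein surfaces equivalent to $(P,\tau,\Si)$. See \cite{MS,Nbook}; the marked points can be regarded as cone points of large order.

Let $\mathcal A$ be the finite set of real $m$-Arf functions on $(P,\tau,\Si)$. By Proposition~\ref{prop-corresp} the moduli space of $m$-spin bundles on these surfaces is
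$$S=(\mathcal T\times\mathcal A)/\Mod.$$

\begin{thm}\label{thm-main}
Let $m$, the hyperbolic marked Klein surface $(P,\tau,\Si)$ and the weights be arbitrary.
\begin{enumerate}[1)]
\item The space $S$ is non-empty if and only if the following conditions hold. The number $2g-2-\deg D$ is divisible by $m$, and by $2m$ if $k=0$. If $m$ is even, the total weight on each oval is even.
\item Two bundles lie in the same connected component of $S$ if and only if their Arf functions have the same topological type. The types which occur are those of the tuples $(q,\al,\be,x)$ satisfying \eqref{eq-charges}.
\item The component containing $\si$ is homeomorphic to $\R^{3g-3+|\Si|}/\Mod_\si$, where the discrete group $\Mod_\si$ is the stabiliser of $\si$ in $\Mod$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop-coord}, the space is non-empty if and only if \eqref{eq-charges} has a solution. The second equation in \eqref{eq-charges} says that the weights of the interior marked points of $X$ and the values $q_i+1$ of the ovals add up to $g-1$ modulo $m$. For odd $m$ the first equation determines $q_i$. For even $m$ it is solvable exactly when the total weight on the oval is even, and then it determines $q_i$ modulo $m/2$. This gives 1).

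Since $\mathcal T$ is connected, $S$ is the disjoint union of the connected spaces $\mathcal T/\Mod_\si$, one for each orbit of $\Mod$ on $\mathcal A$. Theorem~\ref{thm-topeq} and Proposition~\ref{prop-coord} describe these orbits.
\end{proof}

For even $m$ we call the parities of the coordinates $x_i$ of the ovals, up to a simultaneous change, the \emph{directions}. They record which way $v$ points along the chosen arcs of the ovals.

\begin{cor}\label{cor-count}
Suppose that $S$ is non-empty.
\begin{enumerate}[1)]
\item Let $m$ be odd and $d=\gcd(m,q_1,\dots,q_n)$. Then $S$ is connected if $h\ge2$ or $c\ge3$. It has one component for each divisor of $d$ if $h=1$, and $(d+1)/2$ components if $c=2$.
\item Let $m$ be even, and let $h\ge2$ or $c\ge3$. Prescribe the signature of a frame, charges satisfying \eqref{eq-charges}, and directions. The bundles which have these data in some frame form at most two components. If $c\ge3$ and all weights are even, they form exactly two, distinguished by the parity $\de$ of $\sum_{i\in B}q_ix_i$.
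\end{enumerate}
\end{cor}

\begin{proof}
In 1) the charges are determined by the signature, and only (I4) or (I5) can be present. The moves preserve (I4) and the residue of $t$ modulo $N=d$. In 2) the rest of the framed type is at most the parity of $\zeta$ or the element $A$, and in the second case the parity of $A$ is determined by the directions. For even weights $\de$ is determined by (I1) and the charges, and it is preserved by (M1), (M2) and (M4).
\end{proof}

We now take $\Si=\varnothing$. For odd $m$ every oval has charge $-1$. For even $m$ the value $q_i+1$ is $m/2$ times the degree, on the oval $i$, of the divisor of a real meromorphic section of $L$. So $q_i=-1$ if the real part of $L$ is trivial over this oval, and $q_i=m/2-1$ otherwise. Let $k_0$ and $k_1$ count these two kinds of ovals. Then \eqref{eq-charges} reads
\begin{equation}\label{eq-k1}
k_1\cdot\frac m2\equiv1-g\pmod m.
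\end{equation}
For $\ve=1$ two ovals $i,j$ are \emph{similar} \cite{NP17} if $\si(d_{ij})$ is odd, that is, if $x_i\equiv x_j\pmod2$. Let $k_0^j$ and $k_1^j$ count the ovals of the two kinds in the similarity class $j\in\{0,1\}$. These numbers are defined up to interchanging the classes.

\begin{thm}\label{thm-unmarked}
Let $S$ be the space of $m$-spin bundles on unmarked Klein surfaces of any type $(g,k,\ve)$ with $g\ge2$.
\begin{enumerate}[1)]
\item Case $m$ odd: $S$ is non-empty if and only if $g\equiv1\pmod m$, and then it is connected.
\item Case $m$ even, $\ve=0$: the components correspond bijectively to the triples $(\de,k_0,k_1)$ with $\de\in\{0,1\}$ and $k_0+k_1=k$ which satisfy \eqref{eq-k1}. Here $\de$ is the Arf invariant of the bundle.
\item Case $m$ even, $\ve=1$: numbers $k_i^j\ge0$ with sum $k$ occur if and only if \eqref{eq-k1} holds. The bundles with given $k_i^j$ form two components, distinguished by $A$, in the cases
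\begin{enumerate}[(a)]
\item $m\equiv2\pmod4$, $k_0=0$, $k<g+1$;
\item $m\equiv0\pmod4$, $k=2$, the ovals are not similar;
\item $m\equiv0\pmod4$, $k=4$, $k_0^0=k_1^0=k_0^1=k_1^1=1$.
\end{enumerate}
In all other cases they form one component.
\end{enumerate}
\end{thm}

\begin{proof}
Every site in $B$ has $2q_i=-2$. For $h=0$ there are $g+1\ge3$ such sites, so all $N_{ij}$ divide $2$. Hence (I3) and the residue of $t$ are determined by (I1). For $h=1$ the divisor (I4) equals $2$ if $m$ is even, no oval is odd and $A=2$, and it equals $1$ otherwise. So the framed type reduces to the charges, (I1) and $A$. This proves 1).

Let $m$ be even. If $4\mid m$, all ovals are odd, and for $c\le1$ formula \eqref{eq-half} shows:
\begin{equation}\label{eq-sign}
\text{(M2) changes $A$ by $2$ if $x_i\equiv x_{i+1}\ (\mathrm{mod}\ 2)$, and preserves $A$ otherwise.}
\end{equation}

\smallskip
\emph{Case $\ve=0$.} The curves $C_i$ and disjoint bridges $d_{i,n+c}$, for $i<n+c$, form a symplectic basis modulo $2$. By (W5) the Arf invariant is $\de\equiv\sum q_i(x_{n+c}-x_i)\equiv\sum_{i\in B}q_ix_i$. It takes both values, since a crosscap is odd. By (M2) and (M4) we can make $x_i$ even for all ovals and sort the ovals by charge. Then $\zeta\equiv\de$, and it remains to show that $A$ gives nothing new.

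If $4\mid m$, the parity of $A$ is $\de$. For $c=2$ the values $A$ and $A+2$ are identified in (I5). For $c=1$ the number $k=g$ is odd by \eqref{eq-k1}, so $k\ge3$. Then two adjacent ovals have the same charge, and interchanging them changes $A$ by $2$ and nothing else. If $m\equiv2\pmod4$, then $A$ can be defined only for $c=2$, because the number of odd sites is even. In that case $A=0$ for odd $t$, while for even $t$ its two values are identified in (I5).

\smallskip
\emph{Case $\ve=1$.} The numbers $k_i^j$ describe the charges and (I1) up to reordering the ovals. If $m\equiv2\pmod4$, then $A$ is defined exactly when $k_0=0$. In that case $A=2\Delta$ is preserved by all moves, and it takes two values exactly when $h\ge1$. This is (a).

Let $4\mid m$. Then $k$ is even and the parity of $A$ is determined by (I1). Both values with this parity occur, as one sees by adding $2$ to $x_1$. The move (M3) preserves $A$. If two similar ovals have the same charge, then \eqref{eq-sign} shows that the two values of $A$ give the same topological type.

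Otherwise each class has at most two ovals, so the sizes of the classes are $(2,0)$, $(1,1)$ or $(2,2)$. Consider the frames in which, within each class, an oval of charge $-1$ precedes an oval of charge $m/2-1$. By \eqref{eq-sign}, the value of $A$ in such a frame depends only on the orientation. To reverse the orientation we apply (M3) and then restore the order within each class. This changes $A$ by $2$ for each class of size two. So the two values are identified for $(2,0)$. For $(1,1)$ and $(2,2)$ the value of $A$ in such frames is an invariant of $\si$. These are the cases (b) and (c).
\end{proof}

\noindent{\bf Example:}
Take $m=4$ and $(g,k,\ve)=(3,2,1)$, so that $k_0=k_1=1$. A surface of this type carries $64$ bundles for which the ovals are not similar. They are stated in \cite{NP17} to be topologically equivalent. By Theorem~\ref{thm-unmarked} they form two classes, and adding $2$ to $x_1$ shows that each class has $32$ elements.

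The invariant in case (b) can also be seen without coordinates. The singular points of $v$ on the ovals have orders divisible by $4$, so they can be pushed into $X$, where they have even orders. The field then directs one oval along the boundary orientation of $X$ and the other against it. Glue the two ovals so that these directions match. The result is a closed orientable surface of genus $h+1$ with a vector field all of whose indices are even, and hence with a spin structure. Its Arf invariant is $\Delta+(x_2-x_1+1)/2\equiv(A-1)/2\pmod2$.

The step of \cite{NP17} which fails is the proof of Proposition~3.9 (in the numbering of the arXiv version). It needs any two canonical generating sets to be related by a homeomorphism. However, the generators of the handles are normalised there after the bridges have been chosen, and they need not remain disjoint from the bridges.

\section{Applications in Singularity Theory}\label{sec-sing}

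A compact \emph{Klein orbifold} is a marked Klein surface whose labels are integers $\nu_p\ge2$. It is hyperbolic if $K_{\mathrm{orb}}=K+\sum(1-1/\nu_p)\,p$ has positive degree. An orbifold line bundle is given by a rational divisor
$$E=E_0+\sum_{p\in\Si}\frac{l_p}{\nu_p}\,p,\qquad E_0\text{ integral},\quad0\le l_p<\nu_p,$$
up to principal divisors. It is real if $E$ can be chosen $\tau$-invariant, and it is $m$-spin if $mE-K_{\mathrm{orb}}$ is a principal divisor. The last condition forces $ml_p\equiv-1\pmod{\nu_p}$. So $m$ is prime to each $\nu_p$, and the $l_p$ are determined. The condition then becomes $mE_0\sim K-D$ for the weights
\begin{equation}\label{eq-weights}
w(p)=\frac{ml_p+1}{\nu_p}-1.
\end{equation}
Thus the real $m$-spin bundles on the orbifold are the $m$-spin bundles of section~\ref{sec-spin} with these weights. Since $w(p)+1$ is inverse to $\nu_p$ modulo $m$, all weights are even when $m$ is even.

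\medskip
A normal quasi-homogeneous surface singularity is given by a finitely generated normal graded domain $R=\bigoplus_{j\ge0}R_j$ of dimension two, with $R_0=\CC$ and with degrees of greatest common divisor one. We use the following description \cite{Pin,Wat,Dol}. For each non-zero homogeneous fraction $u$ of degree one there is a unique rational divisor $E$ of positive degree on $P=\operatorname{Proj}R$ such that
$$R=\bigoplus_{j\ge0}H^0(P,\lfloor jE\rfloor)\,u^j,$$
and every rational divisor of positive degree arises in this way. Let $\nu_p$ be the denominators of $E$. The ring $R$ is Gorenstein if and only if $mE-K_{\mathrm{orb}}$ is principal for some integer $m$. It is called \emph{hyperbolic of level $m$} if this integer is positive.

A \emph{real form} is a degree-preserving antilinear involution of the ring $R$. It induces an anti-holomorphic involution $\tau$ of $P$. It fixes some non-zero fraction $u$ of degree one, and the corresponding divisor $E$ is $\tau$-invariant by uniqueness. Another choice of $u$ changes $E$ by the divisor of a real function. Conversely, an invariant divisor $E$ defines a real form. Hence, up to graded isomorphism, real hyperbolic Gorenstein quasi-homogeneous surface singularities of level $m$ correspond to hyperbolic Klein orbifolds with a real $m$-spin bundle. As in the complex case \cite{NP13}, we use this correspondence to give their moduli space a topology. Theorem~\ref{thm-main} now yields the following result.

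\begin{thm}\label{thm-sing}
Fix $m\ge1$ and any topological type of a compact hyperbolic Klein orbifold $(P,\tau,\Si)$. Consider the space of real Gorenstein quasi-homogeneous surface singularities of level $m$ over orbifolds of this type. It is non-empty if and only if all $\nu_p$ are prime to $m$ and, for the weights \eqref{eq-weights}, the number $2g-2-\deg D$ is divisible by $m$, and by $2m$ if $k=0$. Its components correspond bijectively to the topological types of real $m$-Arf functions with these weights. Each component is homeomorphic to a quotient of $\R^{3g-3+|\Si|}$ by a discrete group.
\end{thm}

\noindent{\bf Example:}
For odd $m$ and $g\ge2$ the space of complex singularities with a given orbifold signature is connected when it is non-empty \cite{NP13}. Real cone points can produce arbitrarily many components in every such genus. Let $m$ be prime to $6$ and choose $\nu\ge2$ with $3\nu\equiv1\pmod m$. Take an $M$-curve of genus $g\ge2$ and place one cone point of order $\nu$ on each of $g-1$ of its $g+1$ ovals.

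These points have weight $2$ modulo $m$, so their ovals have charge $0$. The two remaining ovals $i<j$ have charge $-1$. Hence $N_{ij}=m$, and all other moduli in (I3) equal $1$. Apart from the signature, the framed type is therefore the value $\si(d_{ij})=x_j-x_i-1\in\Z/m\Z$. Interchanging these two ovals changes its sign, and all other moves preserve it. So the space of real singularities over this type of orbifold has exactly $(m+1)/2$ components.

\end{document}
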